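\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hcentering,vcentering,total={5.9in,8.2in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\bn}{bn}
\DeclareMathOperator{\nm}{n}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}

\title{Binding numbers of overtwisted contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K33; 53D35, 57K10, 57R65}

\begin{document}

\begin{abstract}
In this article, we show that if a closed $3$-manifold has an open book with page $P$, then all of its overtwisted contact structures are supported by open books whose page is $P$ with three holes. Hence the binding number and the norm of an overtwisted contact structure exceed their topological counterparts by at most $3$. This constant is optimal, and the result removes the dependence on the Euler class from a theorem of Etnyre and Ozbagci. We prove a similar optimal bound for the genus of fibered knots, and we determine the possible pages for every contact structure on the $3$-sphere.
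\end{abstract}

\maketitle

\section{Introduction}

By a fundamental theorem of Giroux, every contact structure $\xi$ on a closed $3$-manifold $M$ is supported by an open book \cite{Gir}. One can therefore measure the complexity of $\xi$ by the simplest page that supports it. This was first done systematically by Etnyre and Ozbagci \cite{EO}. They defined the \emph{norm} $\nm(\xi)$ as the minimum of $-\chi(P)$ over all such pages $P$, and the \emph{binding number} $\bn(\xi)$ as the minimal number of boundary components among the pages of least genus. For an overtwisted contact structure this least genus is zero \cite{Etn04}.

Both invariants have topological counterparts. We write $\nm(M)$ for the minimum of $-\chi(P)$ over all open books of $M$, and $\bn(M)$ for the minimal number of binding components of a planar open book of $M$. These are lower bounds for the invariants of an overtwisted $\xi$. In the other direction, Etnyre and Ozbagci bounded $\bn(\xi)$ in terms of $M$ and the Euler class of $\xi$. In particular, the binding numbers of the overtwisted contact structures on a rational homology sphere are bounded.

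Their work left two problems which, to our knowledge, have remained open. The first is whether such a bound exists when $b_1(M)>0$, so that there are infinitely many Euler classes. The second is to compute the binding numbers on $S^3$, where they found the value for four overtwisted structures and showed that it lies between $4$ and $6$ for all others. We solve both problems. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $M$ has an open book with page $P$. Then every overtwisted contact structure $\xi$ on $M$ is supported by an open book whose page is $P$ with three open disks removed. In particular,
\[
\bn(M)\leq \bn(\xi)\leq \bn(M)+3 \qquad\text{and}\qquad \nm(M)\leq \nm(\xi)\leq \nm(M)+3.
\]
\end{theorem}

There is also a version for fibered knots.

\begin{theorem}\label{thm:knots}
Suppose that $M$ has an open book of genus $g$ with connected binding. Then every overtwisted contact structure on $M$ is supported by an open book of genus $g+2$ with connected binding.
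\end{theorem}

None of these constants can be lowered. This is already visible on $S^3$, where we obtain a complete classification. We write $\xi_k$ for the overtwisted contact structure on $S^3$ with $d_3=k$. The tight structure needs no discussion, since stabilizations of the disk produce every page.

\begin{theorem}\label{thm:sphere}
The contact structure $\xi_k$ is supported by an open book with page $P$ if and only if one of the following holds:
\begin{enumerate}
\item $\chi(P)\leq -2$,
\item $P$ is a pair of pants and $k\in\{0,1,2\}$,
\item $P$ is a torus with one hole and $k\in\{1,2\}$,
\item $P$ is an annulus and $k=1$.
\end{enumerate}
In particular, $\bn(\xi_k)=4$ and $\nm(\xi_k)=2$ for all $k\notin\{0,1,2\}$.
\end{theorem}

The classification for $\chi(P)\geq-1$ was known, and the new statement is (1). In Section~\ref{sec:sharp} we also use sums of two squares to show that the bound $\bn(M)+3$ is attained on every connected sum of copies of $S^1\times S^2$.

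\begin{remark}
The integer $k$ is the enhancement of the Milnor number of the binding, in the sense of Neumann and Rudolph \cite{NR}. It has long been known to take all integer values. Theorem~\ref{thm:sphere} says that it does so for each fixed fiber with first Betti number at least $3$, for example on fibered knots of genus two. Our methods say nothing about tight contact structures. For recent work on their binding numbers see \cite{Far}.
\end{remark}

The strategy comes from the work of Kegel, Nonino and Yadav on the contact surgery distance \cite{KNY}. They start from an optimal smooth construction, accept whichever contact structure it produces, and then repair the homotopical invariants at a bounded cost. The $\Gamma$-invariant is repaired by a Lutz twist along a knot in the required homology class, which takes two surgeries however complicated the class is \cite{DGS05}. The $d_3$-invariant is repaired by a connected sum. By contrast, the classical way to adjust the plane field of an open book uses a number of stabilizations that depends on the plane field, see for example \cite{EF}.

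To transfer their idea to open books, we use that every homology class is represented by a knot meeting each page once, and that an integral surgery on such a knot adds a single hole to the page. To reach the optimal constant, we make both repairs with the same knot. Two holes create a summand $S^1\times S^2$ on which the Euler class is non-zero, and a third hole cancels this summand again. The homology class of the third knot then controls the spin$^c$ structure, while its framing controls the $3$-dimensional invariant. The necessary computation is Proposition~\ref{prop:meridian}, which extends the Lutz twist formula of \cite{KNY}. Varying the framing is a Stallings twist \cite{Sta}. A twist family with five binding components on $S^3$ already appears in \cite{EO}.

\subsection*{Conventions}
All $3$-manifolds are closed, connected and oriented. Plane fields are cooriented and contact structures are positive. Pages are compact, connected, oriented and have non-empty boundary. We write $\tau_\gamma$ for the right-handed Dehn twist along $\gamma$. As in \cite{KNY}, the $d_3$-invariant is normalized to vanish on the tight $3$-sphere. Thus our $\xi_k$ is called $\xi_{k-1/2}$ in \cite{EO}, and the negative Hopf band supports $\xi_1$.

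\section{Open books and surgery}

In this section, we collect the facts about open books that we need. More details can be found in \cite{Etn06,GS}.

\begin{theorem}[Eliashberg \cite{Eli89,Eli92}]\label{thm:eliashberg}
Each homotopy class of plane fields contains an overtwisted contact structure, which is unique up to isotopy. A Legendrian unknot in a tight contact manifold satisfies $\tb+|\rot|\leq-1$. The only tight contact structure on $S^3$ is the standard one.\qed
\end{theorem}

We call a vector field \emph{adapted} to an open book if it is positively transverse to the interiors of the pages and positively tangent to the binding. Adapted vector fields form a convex set, which contains a Reeb field of the supported contact structure. So every plane field transverse to an adapted vector field is homotopic to that contact structure. For homotopical purposes we may therefore assume that the plane field is tangent to the pages away from the binding.

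\begin{lemma}[see \cite{Etn06,EO}]\label{lem:page}
Let $K$ be a simple closed curve on a page $P$ with $[K]\neq0$ in $H_1(P)$. Then $K$ can be realized as a Legendrian knot whose contact framing is the page framing, and whose rotation numbers are the winding numbers of $K$ in the page. Composing the monodromy with $\tau_K^{\mp1}$ has the effect of a contact $(\pm1)$-surgery on $K$.\qed
\end{lemma}

The next lemma applies both to boundary connected sums, where $R$ is a bigon, and to plumbings, where $R$ is a square.

\begin{lemma}[Torisu \cite{Tor}, see also \cite{Etn06}]\label{lem:sum}
The Murasugi sum of two open books along a polygon $R$ supports the connected sum of the two contact manifolds. The sum is formed by removing from each summand a ball swept out by $R$. For the two summands, one uses complementary halves of the circle of pages.\qed
\end{lemma}

In particular, plumbing a positive Hopf band preserves the contact structure. It turns a page of genus $g$ with $b$ boundary components into one of type $(g,b+1)$ or, if $b\geq2$, into one of type $(g+1,b-1)$, as we choose.

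\begin{definition}
A \emph{pure braid} in an open book is a link $T=T_1\cup\dots\cup T_n$, disjoint from the binding, such that every strand $T_i$ is positively transverse to the pages and meets each page once.
\end{definition}

Suppose that we perform an integral surgery along every strand of $T$. The pages meet the exterior of $T$ in copies of $P$ with $n$ disks removed, and each surgery slope meets each of these surfaces once. So the new manifold has an open book with $n$ additional holes in its page. The new binding components are the cores of the surgery tori, and capping them off returns the original open book. Conversely, every planar open book with $n+1$ binding components arises in this way from the open book of $S^3$ with disk pages.

\section{The homotopical invariants of a plane field}

The $d_3$-invariant is not defined when the Euler class has infinite order, and this is the case that matters most here. We therefore record plane fields by data on a bounding $4$-manifold. The material of this section is standard, compare \cite{Gom,KM,DGS04}.

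Recall that a plane field on a $3$-manifold is, up to homotopy, the same as a spin$^c$ structure together with a nowhere vanishing spinor \cite{KM}. The determinant line bundle is then identified with the plane field.

\begin{definition}
Let $X$ be a connected oriented cobordism from $M_0$ to $M_1$, where $M_0$ may be empty, and let $\zeta_i$ be a plane field on $M_i$. A \emph{marking} of $X$ from $\zeta_0$ to $\zeta_1$ is a spin$^c$ structure on $X$ with a section of the positive spinor bundle $S^+$ that has no zeros on $\partial X$ and induces $\zeta_0$ and $\zeta_1$. Its \emph{Chern class} is $c=c_1(\det S^+)$. Its \emph{defect} $q$ is minus the algebraic number of zeros of the section.
\end{definition}

An almost complex structure with complex tangencies $\zeta_0$ and $\zeta_1$ gives a marking of defect $0$. Markings can be glued, and their defects add.

By a \emph{handlebody} we mean a $4$-ball with $2$-handles attached. Its spin$^c$ structures correspond bijectively to the characteristic classes $c\in H^2(W)$ of its intersection form.

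\begin{lemma}\label{lem:data}
Let $W$ be a handlebody with boundary $M$.
\begin{enumerate}
\item For every characteristic $c$ and every $q\in\Z$, exactly one homotopy class $\xi_W(c,q)$ of plane fields on $M$ has a marking of $W$ with Chern class $c$ and defect $q$.
\item Fix $c$. Let $\ell$ run through a subset of $H^2(W)$ that surjects onto $H^2(M)\cong H_1(M)$, and let $q$ run through $\Z$. Then $\xi_W(c+2\ell,q)$ runs through all homotopy classes.
\item If $Z$ is a handlebody with boundary $S^3$, closed up by a $4$-ball, then
\[
\xi_{W\#Z}(c\oplus c_Z,q)=\xi_W\Big(c,\;q+\tfrac14\big(c_Z^2-3\sigma(Z)-2b_2(Z)\big)\Big).
\]
\item If $c|_M$ is torsion, then $d_3(\xi_W(c,q))=\frac14\big(c^2-3\sigma(W)-2b_2(W)\big)+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $S^+$ to $M$ is a trivial $\C^2$-bundle. Its nowhere vanishing sections are classified up to homotopy by the degree of a map $M\to S^3$, or equivalently by the number of zeros of an extension over $W$. This proves (1), and shows that for fixed $c$ we obtain all plane fields in one spin$^c$ structure. Replacing $c$ by $c+2\ell$ changes this spin$^c$ structure by $\ell|_M$, which gives (2). On a closed manifold, a section of $S^+$ has $\frac14(c^2-2\chi-3\sigma)$ zeros. Comparing this number for $Z$ and for $S^4$ gives (3). Finally, (4) is the formula of \cite{Gom,DGS04} in our normalization.
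\end{proof}

We will also need to run a cobordism backwards.

\begin{lemma}\label{lem:reverse}
Suppose that $X$ has a marking from $\zeta_0$ to $\zeta_1$ with defect $q$. Then $-X$ has a marking from $\zeta_1$ to $\zeta_0$ with the same determinant line bundle and with defect $\chi(X)-q$.
\end{lemma}

\begin{proof}
Let $\psi$ be the given section. Choose a generic vector field $v$ that points inwards along $M_0$ and outwards along $M_1$. The Clifford product $v\cdot\psi$ is a section of $S^-$, which is the positive spinor bundle of $-X$, and it induces the same plane fields on the boundary. Its zeros are those of $\psi$ and those of $v$, so their algebraic number is $-q+\chi(X)$. Reversing the orientation of $X$ changes the sign of this number.
\end{proof}

\section{Surgeries and homotopical invariants}

In this section, we compute how the data of Lemma~\ref{lem:data} change under the surgeries that we use. Throughout, $W$ is a handlebody with a marking of defect $q$ for a contact structure $\xi$ on $M=\partial W$.

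Let $K\subset M$ be an oriented knot and $\Sigma$ a $2$-chain in $W$ with boundary $K$. We measure framings of $K$ by the self-intersection number of $\Sigma$. If $K$ is Legendrian, its tangent vector trivializes $\xi|_K$, and we write $\rot(K,\Sigma)$ for the resulting relative Chern number of $\det S^+$ over $\Sigma$. If $K$ is positively transverse, every framing $f$ trivializes $\xi|_K$. The relative Chern number then has the form $f-\slk(K,\Sigma)$, with $\slk(K,\Sigma)$ independent of $f$. For a Seifert surface $\Sigma\subset M$, these are the usual rotation and self-linking numbers.

\begin{lemma}[\cite{Gom,DGS04}]\label{lem:legendrian}
Attach a $2$-handle to $W$ that performs a contact $(\pm1)$-surgery on a Legendrian knot $K$, and let $k$ be the class formed by $\Sigma$ and the core. The marking extends to a marking for the new contact structure with $c(k)=\rot(K,\Sigma)$. Its defect is $q$ for a $(-1)$-surgery and $q+1$ for a $(+1)$-surgery.
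\end{lemma}

\begin{proof}
A Weinstein handle is almost complex, and its core and cocore are Lagrangian. Hence the trivialization by the tangent vector extends over both disks. This settles $(-1)$-surgery. A $(+1)$-surgery is undone by a $(-1)$-surgery on the dual knot \cite{DG}, so the other case follows from Lemma~\ref{lem:reverse}.
\end{proof}

The next lemma uses the capping cobordism studied in \cite{Bal,GaS}. The same value of the Chern class appears for positive contact surgeries in \cite{MT}.

\begin{lemma}\label{lem:braid}
Let $T_1\cup\dots\cup T_n$ be a pure braid in an open book supporting $\xi$, with $T_i=\partial\Sigma_i$. Attach $2$-handles to $W$ along the strands with framings $f_i$, and let $t_i$ be the class formed by $\Sigma_i$ and the core. The marking extends to a marking for the contact structure supported by the new open book. It has defect $q+n$ and satisfies
\[
c(t_i)=f_i-1-\slk(T_i,\Sigma_i).
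\]
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the surgered manifold. The trace of the surgery is $-X$, where $X$ is the cobordism from $\widetilde M$ to $M$ obtained by attaching $2$-handles to a collar of $\widetilde M$ along the new binding components, with their page framings.

Near such a component, identify $\widetilde M$ with the boundary of $\{|z|\geq1,\ |w|\leq1\}\subset\C^2$, so that the pages are the level sets of $\arg w$. The collar lies inside this region, and the handle is $\{|z|\leq1,\ |w|\leq1\}$. We use the standard complex structure there. We extend it over the rest of the collar as the sum of a trivial complex line and a plane field transverse to an adapted vector field. At both ends of $X$, the complex tangencies are transverse to adapted vector fields. So $X$ has a marking of defect $0$ between the two supported contact structures. Since $\chi(X)=n$, Lemma~\ref{lem:reverse} gives a marking of $-X$ with defect $n$.

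The cocore $D_i=\{z=0\}$ is a complex disk with boundary $T_i$, and the surgery framing extends over its normal bundle. With respect to this framing, the determinant line has relative Chern number $\chi(D_i)=1$ over $D_i$. As $t_i=\Sigma_i-D_i$, the formula follows.
\end{proof}

We now come to the computation on which both upper bounds rest.

\begin{proposition}\label{prop:meridian}
Let $W'$ be obtained from a handlebody $W$ by attaching $2$-handles along a framed knot $K$ and along a $0$-framed meridian of $K$. Let $\mu\in H_2(W')$ be the class of the sphere formed by the second handle, and let $k\in H_2(W')$ satisfy $k\cdot\mu=1$. Define $\ell\in H^2(W)$ by $\ell(y)=k\cdot y$. For a characteristic class $c'$ on $W'$, put
\[
c=c'|_W,\qquad 2a=c'(\mu),\qquad \rho=c'(k),\qquad f=k\cdot k.
\]
Then there is an orientation-preserving diffeomorphism $\partial W'\to\partial W$ that takes $\xi_{W'}(c',q)$ to
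\[
\xi_W\big(c-2a\ell,\;q+a\rho-a^2f-1\big).
\]
Moreover, $\ell|_{\partial W}$ is Poincar\'e dual to $[K]$ for the orientation of $K$ determined by $k$.
\end{proposition}

\begin{proof}
The last claim holds because $k$ meets $W$ in a relative cycle with boundary $K$. After sliding $K$ over the other handles, we may assume that $k$ is the class of its handle in a Kirby diagram.

By sliding strands over the $0$-framed meridian, we can change any crossing that involves $K$. In this way we separate $K$ and its meridian from the diagram of $W$ and turn them into a Hopf link, without changing the diagram of $W$. Thus $W'\cong W\#E$, where $E$ is an $S^2$-bundle over $S^2$ \cite[Proposition~5.1.4]{GS}. The summand $H_2(E)$ is spanned by $k$ and $\mu$, and a class $y\in H_2(W)$ is replaced by $y-\ell(y)\mu$. So $c'$ restricts to $c-2a\ell$ on the first summand. On the second summand its square is
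\[
\begin{pmatrix}\rho&2a\end{pmatrix}\begin{pmatrix}f&1\\1&0\end{pmatrix}^{-1}\begin{pmatrix}\rho\\2a\end{pmatrix}=4a\rho-4a^2f.
\]
Since $\sigma(E)=0$ and $b_2(E)=2$, the result follows from Lemma~\ref{lem:data}(3).
\end{proof}

\begin{remark}
A Lutz twist is a pair of contact $(+1)$-surgeries on a Legendrian knot $L$ and a doubly stabilized push-off \cite{DGS05}. One handle slide turns the push-off into a $0$-framed meridian of $L$. For positive stabilizations we have $a=-1$, $\rho=\rot(L)$ and $f=\tb(L)+1$, and the defect grows by $2$. So the Lutz twist takes $\xi_W(c,q)$ to
\[
\xi_W\big(c+2\ell,\;q-\tb(L)-\rot(L)\big).
\]
This recovers the computation behind \cite[Proposition~1.3]{KNY}.
\end{remark}

\section{Upper bounds on binding numbers}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:knots}. In each case we construct a family of open books on $M$ with a fixed page. We then check that they support overtwisted contact structures in all homotopy classes, which suffices by Theorem~\ref{thm:eliashberg}.

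\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a handlebody $W$ with boundary $M$, and write the plane field of the given open book as $\xi_W(c,q)$. Our construction depends on a class in $H_1(M)$, a sign $\varepsilon=\pm1$ and an integer $f$.

We first describe a pure braid. Choose three points $p_1,p_2,p_3$ in a row near a point of $\partial P$, where the monodromy is the identity. Since $H_1(P)\to H_1(M)$ is onto, the chosen class is represented by a loop $u$ in $P$ based at $p_3$. This loop need not be embedded. We arrange that it avoids short arcs joining $p_1$ and $p_2$ to $\partial P$. While we go once around the circle of pages, the points move as follows:
\begin{itemize}
\item $p_2$ circles once around $p_1$, creating linking number $-\varepsilon$,
\item then $p_2$ circles once around $p_3$, creating linking number $-\varepsilon$,
\item then $p_3$ travels along $u$.
\end{itemize}
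The resulting strands $T_1,T_2,T_3$ form a chain. The first two are unknots, $T_1$ is a meridian of $T_2$, and $T_2$ bounds a disk that meets each of $T_1$ and $T_3$ once. Taken by themselves, $T_1$ and $T_2$ are isotopic as braids to meridians of the binding, so their self-linking numbers are $-1$. We let $\Sigma_1$ and $\Sigma_2$ be their spanning disks. The strand $T_3$ represents $[u]$ and does not depend on $\varepsilon$. We fix a chain $\Sigma_3$ for it and put $s=\slk(T_3,\Sigma_3)$.

Now we perform surgery on $T_1,T_2,T_3$ with framings $\varepsilon,\varepsilon,f$. This gives an open book whose page is $P$ with three holes. Let $\widetilde\xi$ be the supported contact structure and $\widetilde W$ the enlarged handlebody. By Lemma~\ref{lem:braid}, $\widetilde\xi$ has a marking of $\widetilde W$ with defect $q+3$ and
\[
c(t_1)=c(t_2)=\varepsilon,\qquad c(t_3)=f-1-s.
\]
The classes $t_1$ and $t_2$ are orthogonal to $H_2(W)$, and the intersection matrix of $t_1,t_2,t_3$ is
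\[
\begin{pmatrix}\varepsilon&-\varepsilon&0\\-\varepsilon&\varepsilon&-\varepsilon\\0&-\varepsilon&f\end{pmatrix}.
\]

Next, we blow down $T_1$. By Lemma~\ref{lem:data}(3), this adds $\frac14(\varepsilon-3\varepsilon-2)=-\frac{1+\varepsilon}{2}$ to the defect. It turns $T_2$ into a $0$-framed meridian of $T_3$, so Proposition~\ref{prop:meridian} applies with
\[
k=t_3,\qquad \mu=-\varepsilon(t_1+t_2),\qquad a=-1,\qquad \rho=f-1-s.
\]
It identifies the surgered manifold with $M$, and the homotopy class of $\widetilde\xi$ with
\begin{equation}\label{eq:main}
\xi_W\Big(c+2\ell,\;q+3+s-2f-\frac{1+\varepsilon}{2}\Big).
\end{equation}
Here $\ell$ and $s$ do not depend on $f$ and $\varepsilon$, and $\ell|_M$ is dual to $[u]$. For fixed $u$, the second entry of \eqref{eq:main} takes every integer value. By Lemma~\ref{lem:data}(2), we obtain every homotopy class of plane fields.

It remains to see that $\widetilde\xi$ is overtwisted. After the surgeries on $T_1$ and $T_2$, there is a sphere that meets $T_3$ transversely in one point. Its intersection with the exterior of $T_3$ is a disk bounded by a meridian $\beta$ of $T_3$. In the new open book, $\beta$ is the curve on the page around the third hole. The disk and the page are both transverse to the boundary torus of the exterior, so they induce the same framing on $\beta$. By Lemma~\ref{lem:page}, $\beta$ is realized by a Legendrian unknot with $\tb=0$. Hence $\widetilde\xi$ is overtwisted.

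The inequalities follow by applying this to open books realizing $\bn(M)$ and $\nm(M)$.
\end{proof}

\begin{remark}\label{rem:explicit}
For the disk open book of $S^3$ we have $q=0$ and $s=-1$. Write $\tau_i$ for the twist around the $i$-th hole, and $\tau_{ij}$ for the twist along a convex curve around two holes. The monodromy constructed above is
\[
\tau_{12}^{-\varepsilon}\,\tau_{23}^{-\varepsilon}\,\tau_1^{2\varepsilon}\,\tau_2^{3\varepsilon}\,\tau_3^{f+\varepsilon}.
\]
It supports $\xi_{1-2f}$ for $\varepsilon=1$ and $\xi_{2-2f}$ for $\varepsilon=-1$.
\end{remark}

For fibered knots we cannot afford the third hole. We instead cancel the summand $S^1\times S^2$ by a Dehn twist, and we vary the framing by winding the twist curve around two Hopf bands.

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $P$ be the given page. Consider the surgery on $T_1\cup T_2$ alone, with $\varepsilon=1$, in the disk open book of $S^3$. It gives an open book of $S^1\times S^2$ whose page $\Pi$ is a disk with two holes. As $c(t_1+t_2)=2$, the Euler class of its contact structure is $\pm2$ on a non-separating sphere. Let $x\subset\Pi$ be the curve around the first hole. It is a meridian of $T_1$, so blowing down $T_2$ shows that $x$ is isotopic to $S^1\times\{\mathrm{pt}\}$.

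Choose disjoint arcs $\alpha_1$ and $\alpha_2$ in $\Pi$ from the first hole to the outer boundary and to the second hole, each crossing $x$ once. We perform two plumbings on $\Pi$:
\begin{itemize}
\item along $\alpha_1$, with the boundary connected sum of $P$ and a positive Hopf band, using a cocore of the band,
\item along $\alpha_2$, with a negative Hopf band.
\end{itemize}
The new page $P'$ has genus $g+2$ and connected boundary. It supports a contact structure $\xi'$ on $M'=M\#(S^1\times S^2)$. Let $c_1,c_2\subset P'$ be the cores of the two Hopf bands. They bound disjoint disks $D_1,D_2\subset M'$, and their page framings are $-1$ and $+1$.

A regular neighborhood of $x\cup\alpha_1\cup\alpha_2$ in $S^1\times S^2$ is a tubular neighborhood of $x$. So we can fix a non-separating sphere $S$ that meets $x$ once and avoids the two balls along which the connected sums are formed. We orient $S$ so that $x\cdot S=1$. Then $\langle e(\xi'),S\rangle=2a$ with $a=\pm1$.

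Since $\partial P$ is connected, every class in $H_1(P)$ has the form $m[\gamma]$ for a simple closed curve $\gamma\subset P$. Let $\gamma'$ be a band sum of $\gamma$ with a parallel copy of $c_1$, formed in the first summand. The curves $\gamma'$, $c_1$ and $c_2$ are pairwise disjoint, they miss $S$, and each of them crosses $x$ once. For $j=(j_1,j_2)\in\Z^2$ we put
\[
K_j=\tau_{c_1}^{j_1}\,\tau_{c_2}^{j_2}\,\tau_{\gamma'}^{m}(x).
\]
This is a non-separating simple closed curve on $P'$. It meets $S$ once, and its class in $H_1(M')$ is $[x]\pm m[\gamma]$. We compose the monodromy with $\tau_{K_j}^{\delta}$, where $\delta=\pm1$. This keeps the page $P'$ and performs a contact $(-\delta)$-surgery on $K_j$.

To identify the result, let $W$ be a handlebody with boundary $M$. Write $M'$ as the boundary of $W\natural(S^2\times D^2)$, with $S=S^2\times\{\mathrm{pt}\}$, and fix a marking for $\xi'$ with Chern class $c$ and defect $q$. The $0$-framed unknot of the summand $S^2\times D^2$ is a meridian of $K_j$. By Lemma~\ref{lem:legendrian} and Proposition~\ref{prop:meridian}, the new open book lives on $M$ and its plane field is
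\begin{equation}\label{eq:knots}
\xi_W\Big(c|_W-2a\ell,\;q+\frac{1-\delta}{2}-1+(a\rho-f)\Big).
\end{equation}
Here $\rho$ is the rotation number of $K_j$, and $f$ is its page framing minus $\delta$. The number $a\rho-f$ is even because the Chern class is characteristic. As $m$ and $\gamma$ vary, $\ell|_M$ runs through all of $H^2(M)$.

Now fix $m$ and $\gamma$. For suitable orientations of $c_1$ and $c_2$, the curve $K_j$ is the oriented resolution of $K_0$ with $j_1$ copies of $c_1$ and $j_2$ copies of $c_2$. We choose a chain $\Sigma$ for $K_0$ and use the chain $\Sigma+j_1D_1+j_2D_2$ for $K_j$. Then $\ell$ is independent of $j$ and $\delta$. Oriented resolution preserves the total winding number, so $\rho$ is an affine function of $j$. The page framing is a quadratic function of the homology class on the page, and $c_1$ and $c_2$ are unlinked. Hence, for each $\delta$, there are integers $b_0,b_1,b_2$ with
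\[
a\rho-f=j_1^2-j_2^2+b_1j_1+b_2j_2+b_0.
\]
The left side is always even, so $b_1$ and $b_2$ are odd. Put $j_2=j_1+d$, where $2d=b_1+b_2-2$. The right side becomes $2j_1$ plus a constant, so it takes every even value. Using both signs $\delta$, the second entry of \eqref{eq:knots} takes every integer value. By Lemma~\ref{lem:data}(2), we again obtain all homotopy classes.

Finally, consider the Legendrian knot $K^*$ dual to $K_j$. The punctured sphere $S$ is a spanning disk for $K^*$, and its framing is that of the contact $\delta$-surgery leading back to $\xi'$. So $K^*$ is an unknot with $\tb=-\delta$. Lemma~\ref{lem:legendrian}, applied to this surgery, gives $|\rot(K^*)|=|\langle e(\xi'),S\rangle|=2$. Thus $\tb+|\rot|\geq1$, and the contact structure is overtwisted by Theorem~\ref{thm:eliashberg}.
\end{proof}

\section{Binding numbers of the 3-sphere and of sums of $S^1\times S^2$}\label{sec:sharp}

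In this section, we show that our upper bounds are attained. We begin with $S^3$. There are two pages with Euler characteristic $-2$, and Theorem~\ref{thm:main} only covers the planar one. For the other, we use that the same two open books have Murasugi sums of different genus. This freedom was recently exploited for the support genus in \cite{ORS}.

\begin{lemma}\label{lem:torus}
Every $\xi_k$ is supported by an open book whose page is a torus with two holes.
\end{lemma}

\begin{proof}
For $k\in\{0,1,2\}$, we stabilize an open book whose page is a pair of pants, which exists by \cite[Section~5]{EO}. Any other $k$ arises in Remark~\ref{rem:explicit} from some $\varepsilon$ and some $f\neq0$.

In that construction, perform the surgeries on $T_1$ and $T_3$ first. The result is the boundary connected sum of two open books with annulus pages and monodromies $\tau^\varepsilon$ and $\tau^f$. It lives on a rational homology sphere $N$. The remaining strand $T_2$ is traced by a point that makes one trip around the first annulus during one half of the circle of pages, and one trip around the second annulus during the other half. These trips define one-strand braids $T'$ and $T''$ in the two summands.

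Now plumb the two annuli instead, and let a point in the plumbing square make the same two trips. This defines a one-strand braid $T$ in an open book whose page is a torus with one hole. By Lemma~\ref{lem:sum}, both sums support the same contact manifold, and both $T_2$ and $T$ are the connected sum $T'\#T''$. Moreover, both have rational self-linking number
\[
\slk_\Q(T')+\slk_\Q(T'')+1.
\]
Indeed, this holds when the trips are constant, since all self-linking numbers are then $-1$. Changing one trip is a modification inside one summand, outside the removed ball, so it changes the self-linking numbers in that summand and in the sum by the same amount.

We perform surgery on $T$ with the framing corresponding to that of $T_2$. The result is $S^3$, with an open book whose page is a torus with two holes. By Lemmas~\ref{lem:braid} and~\ref{lem:data}(4), its $d_3$-invariant depends only on the $d_3$-invariant of the contact structure on $N$, the rational framing of the strand, and its rational self-linking number. These agree for $T$ and $T_2$, so $d_3=k$. As $k\neq0$, the contact structure is overtwisted, and hence it is $\xi_k$.
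\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Every page with $\chi\leq-2$ is obtained by positive stabilizations from a sphere with four holes or a torus with two holes. So it supports every $\xi_k$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:torus}.

The disk supports only the tight structure. The open books of $S^3$ whose page is an annulus or a pair of pants are listed in \cite[Section~5]{EO}. The overtwisted structures that occur are $\xi_1$ for the annulus and $\xi_0,\xi_1,\xi_2$ for the pair of pants. The fibered knots of genus one in $S^3$ are the two trefoils and the figure-eight knot \cite{BZ}. Their fibers are plumbings of two Hopf bands, so they support the tight structure, $\xi_2$ and $\xi_1$.
\end{proof}

Since $\bn(S^3)=1$ and $\nm(S^3)=-1$, this shows that the constants in Theorems~\ref{thm:main} and~\ref{thm:knots} are optimal. We close with an arithmetic lower bound that gives infinitely many further manifolds on which the binding number reaches $\bn(M)+3$.

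\begin{proposition}
Let $M$ be the connected sum of $m\geq0$ copies of $S^1\times S^2$, with its tight contact structure $\xi_{\mathrm{std}}$. Let $j\geq4$ be an even integer such that $4j+2$ is not a sum of two squares, for example any positive $j\equiv10\pmod{18}$. Then
\[
\bn(\xi_{\mathrm{std}}\#\xi_j)=m+4=\bn(M)+3.
\]
\end{proposition}

\begin{proof}
The disk with $m$ holes and trivial monodromy supports $\xi_{\mathrm{std}}$. No planar open book of $M$ has fewer holes, since the first homology of the page surjects onto $H_1(M)=\Z^m$. So $\bn(M)=m+1$, and Theorem~\ref{thm:main} gives the upper bound.

Suppose that $\xi=\xi_{\mathrm{std}}\#\xi_j$ is supported by a planar open book with $n+1$ binding components. It arises from a pure braid with $n$ strands in the disk open book. By Lemma~\ref{lem:braid}, $\xi$ has a marking of defect $n$ on a handlebody with $b_2=n$. As $H_1(M)=\Z^m$, the intersection form modulo its radical is a unimodular lattice $\Lambda$ of rank $r=n-m$. Since $e(\xi)=0$, the Chern class descends to a characteristic vector $c\in\Lambda$. We have $d_3(\xi)=\frac m2+j$, so Lemma~\ref{lem:data}(4) yields
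\[
4j=c^2-3\sigma(\Lambda)+2r.
\]
Assume that $r\leq2$. There are three cases.
\begin{itemize}
\item If $\Lambda$ is indefinite, then $r=2$, $\sigma(\Lambda)=0$ and $c^2\equiv0\pmod 8$. So $j$ is odd.
\item If $\Lambda$ is negative definite, then it is diagonal and $c^2\leq-r$. So $j\leq r\leq2$.
\item If $\Lambda$ is positive definite or zero, then $4j+r$ is a sum of $r$ squares. So $4j+2$ is a sum of two squares.
\end{itemize}
Each case contradicts our assumptions. Hence $r\geq3$, and $n+1\geq m+4$.

Finally, if $j\equiv10\pmod{18}$, then $4j+2$ is divisible by $3$ but not by $9$, so it is not a sum of two squares.
\end{proof}

\end{document}
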